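\documentclass[a4paper,12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bl}{\mathbf{l}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\ep}{\varepsilon}
\newcommand{\sh}{\mathbin{\sqcup\!\sqcup}}
\DeclareMathOperator{\CT}{CT}
\allowdisplaybreaks

\begin{document}

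\title[Generators for Laurent coefficients]
{Generators for the Laurent coefficients of Euler--Zagier multiple
zeta-functions at integer points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Matsumoto, Onozuka and Wakabayashi expressed the Laurent coefficients of the
Euler--Zagier multiple zeta-functions at integer points by convergent multiple
series, multiple Stieltjes constants, derivatives of the Riemann zeta-function
and Mellin--Barnes integrals. We show that in depth $r$ only about one multiple
Stieltjes constant in $r$ is required. At arbitrary integer points it suffices
to add to the convergent series an explicit family of regularized sums, indexed
by Lyndon words whose weight does not exceed their length. The formulas hold for
every Hurwitz shift, and as functions of the shift the remaining constants are
algebraically independent over the convergent series. In this sense the
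reduction is best possible.
\end{abstract}

\maketitle

\section{Introduction and main results}\label{sec-intro}

For $\bs=(s_1,\ldots,s_r)\in\C^r$, consider the Euler--Zagier zeta-function of
depth $r$,
\begin{equation}\label{EZ}
\zeta_r(\bs)=\sum_{0<n_1<\cdots<n_r}n_1^{-s_1}\cdots n_r^{-s_r},
\qquad \zeta_0=1 .
\end{equation}
Put $u_j=s_j+\cdots+s_r-(r-j+1)$. The series converges absolutely in
$\cD_r=\{\bs\mid \Re u_j>0\ (1\le j\le r)\}$ (\cite{Mat}). It has a meromorphic
continuation to $\C^r$, with at most simple poles along the hyperplanes
$u_j\in\Z$ (Akiyama, Egami and Tanigawa \cite{AET}, Zhao \cite{Zha}).

Given $\bm=(m_1,\ldots,m_r)\in\Z^r$, we write
\[
\ep_j=s_j-m_j,\qquad t_j=\ep_j+\cdots+\ep_r,\qquad
d_j=\sum_{i=j}^r(m_i-1),\qquad d_{r+1}=0,
\]
so that $u_j=d_j+t_j$. Near $\bm$ there is an expansion
\begin{equation}\label{Laurent}
\zeta_r(\bs)=\sum_{n_1,\ldots,n_r\ge-1}c_{\bn}(\bm)\,t_1^{n_1}\cdots t_r^{n_r},
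\end{equation}
and we call the $c_{\bn}(\bm)$ the \emph{Laurent coefficients} at $\bm$.
Expanding the numerator in the $\ep_j$ instead only replaces them by finite
integral linear combinations. A \emph{convergent value} of depth $k$ is a
derivative $\zeta_k^{(l_1,\ldots,l_k)}(\mathbf q)$ with
$\mathbf q\in\cD_k\cap\Z^k$. It is called \emph{positive} if all $q_i\ge1$.
Our question is which constants have to be added to the convergent values in
order to obtain all the Laurent coefficients.

For $r=1$ one adds the $\zeta^{(n)}(m)$ with $m\le0$ and the Stieltjes
constants, normalized by $\zeta(s)=(s-1)^{-1}+\sum_n\gamma_n(s-1)^n$.
Matsumoto, Onozuka and Wakabayashi \cite{MOW} introduced multiple Stieltjes
constants through the expansion
\begin{equation}\label{MSC}
t_2\cdots t_r\,\zeta_r(\bs)=\frac1{t_1}+\sum_{n_1,\ldots,n_r\ge0}
\gamma_{(n_1,\ldots,n_r)}\ep_1^{n_1}\cdots\ep_r^{n_r}
\end{equation}
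at $(1,\ldots,1)$. They proved that these constants and the positive convergent
values give the Laurent coefficients at every positive integer point
\cite[Theorem 1.3]{MOW}. At the other integer points they used in addition the
$\zeta^{(n)}(m)$ and a family of Mellin--Barnes integrals
\cite[Theorem 1.4]{MOW}.

Saha \cite{Sah} later attached regularized sums to every integer point and
obtained expansions in terms of them, without integrals. He also proved a
harmonic product formula for these sums at the integer points of the closure of
$\cD_r$. Mehta and Saha \cite{MS} extended the expansions to multiple
polylogarithms. The leading terms at non-positive points are studied in
\cite{Ono,MMO}. As far as we know, these works do not determine which of the
divergent sums are really needed.

Let $j\le r+1$ be the least index with $d_j\le0$, and put
\[
\delta(\bm)=r+1-j .
\]
For a positive point, $\delta(\bm)$ is the number of ones at the end of $\bm$.
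A non-empty word over an ordered alphabet is a \emph{Lyndon word} if it is
strictly smaller, lexicographically, than each of its non-trivial rotations.
Our first result sharpens \cite[Theorem 1.3]{MOW}.

\begin{theorem}\label{Main1}
Let $\bm\in\Z_{\ge1}^r$. Every Laurent coefficient at $\bm$ is a polynomial over
$\Q$ in the positive convergent values of depth at most $r$ and the constants
\begin{equation}\label{gens1}
\gamma_{(l_1,\ldots,l_{k-1},\,l_k+k-1)},\qquad
(l_1,\ldots,l_k)\text{ a Lyndon word over }\Z_{\ge0},
\end{equation}
with $k\le\delta(\bm)$.
\end{theorem}

For $k=2$ the constants \eqref{gens1} are the $\gamma_{(a,b)}$ with $b\ge a+2$.
In general the number of Lyndon words of length $k$ and sum $n$ is
\[
\frac1k\sum_{e\mid\gcd(k,n)}\mu(e)\binom{(n+k)/e-1}{k/e-1},
\]
so asymptotically a proportion $1/k$ of the constants of depth $k$ is kept.

For general points we use words in the letters
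$\alpha=(m,l)\in\Z\times\Z_{\ge0}$, which we order lexicographically. Put
$f_\alpha(x)=x^{-m}(-\log x)^l$ and $g_\emptyset=1$. Let $g_{\alpha w}$ be the
solution of
\begin{equation}\label{diffeq}
g_{\alpha w}(x)-g_{\alpha w}(x+1)=f_\alpha(x)g_w(x+1)
\end{equation}
which has an asymptotic expansion at infinity, in powers of $x$ and $\log x$,
without constant term (see Lemma \ref{LSum}). For
$w=(m_1,l_1)\cdots(m_r,l_r)$, the number $g_w(1)$ is a regularized value of
\[
\sum_{0<n_1<\cdots<n_r}\frac{(-\log n_1)^{l_1}\cdots(-\log n_r)^{l_r}}
{n_1^{m_1}\cdots n_r^{m_r}} .
\]
We call $|w|=r$ the length and $d(w)=m_1+\cdots+m_r-r$ the \emph{excess} of $w$.
Let
\[
\cB=\{(m,l)\mid m\ge1\text{ or }l\ge1\}
\]
be the set of letters for which $f_\alpha$ is not a polynomial. Denote by
$\cL^+$ and $\cL^-$ the sets of Lyndon words over $\cB$ of excess $>0$ and
$\le0$, respectively. The second result covers all integer points.

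\begin{theorem}\label{Main2}
Let $\bm\in\Z^r$.

{\rm(i)} Every Laurent coefficient at $\bm$ is a polynomial over $\Q$ in the
convergent values of depth at most $r$ and the numbers $g_\ell(1)$ with
$\ell\in\cL^-$, $|\ell|\le\delta(\bm)$.

{\rm(ii)} Let $p$ be the number of positive entries of $\bm$, and put
$N=p+n_1+\cdots+n_r$. If $N<0$, then $c_{\bn}(\bm)=0$. Otherwise $c_{\bn}(\bm)$
is a $\Q$-linear combination of the $g_w(1)$ with $|w|\le N$, however large $r$
is.
\end{theorem}

For $p=0$, part (ii) recovers the rationality of the leading terms in
\cite{Ono}. For $p=1$ it shows that the terms of total degree $\le0$, which
govern the limits along lines, involve only Laurent coefficients of the Riemann
zeta-function. This applies to $(m_1,m_2,1)$ with $m_1,m_2\le0$, where the
integrals could not be discarded in \cite[Section 5]{MOW}.

To say in what sense these lists of constants are minimal, we introduce the
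Hurwitz shift
\[
\zeta_r(\bs;x)=\sum_{0\le n_1<\cdots<n_r}(n_1+x)^{-s_1}\cdots(n_r+x)^{-s_r}.
\]
For a positive integer $x$ this is \eqref{EZ} restricted to $n_1\ge x$. Laurent
coefficients, convergent values and multiple Stieltjes constants now become
functions of $x$. We shall prove Theorems \ref{Main1} and \ref{Main2} as
identities between these functions, with $\Q[x]$ in place of $\Q$ in Theorem
\ref{Main2}. Let $\cV$ be the $\Q[x]$-algebra generated by all Laurent
coefficients, and $\cC$ the $\Q[x]$-subalgebra generated by all convergent
values. In Section \ref{sec-other} we define, for $\ell\in\cL^+$, an explicit
integral linear combination $\rho_\ell$ of convergent values.

\begin{theorem}\label{Main3}
The functions $x$, $\log x$, $\rho_\ell(x)$ $(\ell\in\cL^+)$ and $g_\ell(x)$
$(\ell\in\cL^-)$ are algebraically independent over $\C$, and
\[
\cC=\Q[x][\rho_\ell\mid\ell\in\cL^+],\qquad
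\cV=\cC[g_\ell\mid\ell\in\cL^-].
\]
The functions \eqref{gens1} are also algebraically independent over $\cC$.
\end{theorem}

Thus no constant can be removed from either list by an identity valid for all
$x$, even if convergent values of arbitrary depth are allowed. The same is true
of identities valid for infinitely many positive integers $x$. The numbers
themselves are algebraically independent for all but countably many $x>0$
(Corollary \ref{CSpec}).

\begin{remark}
We do not prove independence of the numbers at $x=1$. For the constants
\eqref{gens1} this would imply that Euler's constant is transcendental over the
field generated by the multiple zeta values. For the larger family $g_\ell(1)$
it is false, since Riemann's functional equation gives relations special to
$x=1$. For instance $g_{(-2,1)}(1)=\zeta'(-2)=-\zeta(3)/(24\zeta(2))$.
\end{remark}

For convergent positive indices without derivatives, the polynomial structure in
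Theorem \ref{Main3} is due to Bouillot \cite{Bou}. Ablinger and Schneider
\cite{AS} treat finite harmonic sums, and Hoffman \cite{Hof} gives Lyndon
generators for abstract harmonic products. The new feature here is the
separation of convergent from divergent constants by the sign of the excess.
It rests on a closed formula, Lemma \ref{LRibbon}, which reduces $\zeta_r$ to
convergent series and functions of lower depth at every integer point with
$m_1+\cdots+m_r>r$.

Section \ref{sec-prel} contains this formula and the other tools. Theorem
\ref{Main1} is proved in Section \ref{sec-pos}. In Section \ref{sec-restr} we
weaken the restriction on the variables in \cite[Theorem 4.2]{MOW} and extend
that theorem beyond the positive points. Theorem \ref{Main2} is proved in
Section \ref{sec-other}. In Section \ref{sec-ind} we prove Theorem \ref{Main3},
show that our restriction is necessary, and find the points at which the
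integrals of \cite{MOW} can be replaced by convergent values.

\section{Preliminaries}\label{sec-prel}

Let $\Omega=\{x\in\C\mid\Re x>0,\ |\Im x|<1\}$. Let $\cE$ be the ring of
holomorphic functions $g$ on $\Omega$ for which there is a series
$\hat g=\sum_{k\ge k_0}p_k(L)x^{-k}\in\Q[L]((x^{-1}))$ such that
\[
g(x)=\sum_{k\le K}p_k(\log x)x^{-k}+O(|x|^{-K-1/2})\qquad(\Re x\to\infty)
\]
for every $K$. The series $\hat g$ is unique, and we put $\CT g=p_0(0)\in\Q$.
Write $\sigma g(x)=g(x+1)$ and $\nabla=1-\sigma$. On series, $\sigma$ acts by
$x\mapsto x+1$, $L\mapsto L+\log(1+1/x)$. Then $g\mapsto\hat g$ is a ring
homomorphism commuting with $\sigma$.

\begin{lemma}\label{LSum}
For $g\in\cE$ there is exactly one $\Sigma g\in\cE$ with $\nabla\Sigma g=g$ and
$\CT\Sigma g=0$. In particular $\Sigma\nabla g=g-\CT g$.
\end{lemma}

\begin{proof}
We have $\nabla(p(L)x^{-k})=(kp-p')(L)x^{-k-1}+\cdots$. The map
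$p\mapsto kp-p'$ on $\Q[L]$ is bijective if $k\ne0$, and surjective with kernel
$\Q$ if $k=0$. Hence there is a unique series $G$ without constant term such that
$\nabla G=\hat g$.

For $K\ge0$ let $G_K$ be the function given by the terms of $G$ with $k\le K$.
Then $h_K=g-\nabla G_K=O(|x|^{-K-3/2})$. So $G_K(x)+\sum_{n\ge0}h_K(x+n)$ solves
the difference equation and equals $G_K+O(|x|^{-K-1/2})$. A periodic function
tending to $0$ vanishes. Therefore this solution does not depend on $K$, and it
lies in $\cE$. The same fact gives uniqueness.
\end{proof}

Put $I_\alpha g=\Sigma(f_\alpha\,\sigma g)$. The precise form of
\eqref{diffeq} is $g_{\alpha w}=I_\alpha g_w$. Similar iterated regularized sums
occur in \cite{MP,Sah}. By uniqueness, $g_w$ is real on $(0,\infty)$.

Let $B_k$ be the Bernoulli numbers, with $B_1=-1/2$, and let
$(s)_k=\Gamma(s+k)/\Gamma(s)$ for $k\ge-1$. Define
\begin{equation}\label{bK}
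b_K(\bs)=\sum_{\substack{k_1,\ldots,k_r\ge0\\k_1+\cdots+k_r=K}}(-1)^{k_1}
\prod_{j=1}^r\frac{B_{k_j}}{k_j!}\,(u_j+1+k_{j+1}+\cdots+k_r)_{k_j-1},
\end{equation}
which is $0$ for $K<0$. For a fixed $\bm\in\Z^r$ put
\begin{gather*}
R_j=b_{-d_j}(s_j,\ldots,s_r)\quad(1\le j\le r),\qquad R_{r+1}=1,\\
Z_i=\sum_{l_1,\ldots,l_i\ge0}g_{(m_1,l_1)\cdots(m_i,l_i)}(x)\,
\frac{\ep_1^{l_1}\cdots\ep_i^{l_i}}{l_1!\cdots l_i!},\qquad Z_0=1 .
\end{gather*}
The next lemma is a variant of Saha's expansion \cite{Sah}, with which it agrees
at positive points when $x=1$. Our normalization makes the rational factors
explicit at all points.

\begin{lemma}\label{LExp}
The Laurent coefficients of $\zeta_r(\bs;x)$ at $\bm$ belong to $\cE$, and
\begin{equation}\label{expansion}
\zeta_r(\bs;x)=\sum_{i=0}^rZ_iR_{i+1}
\end{equation}
as Laurent series in $t_1,\ldots,t_r$.
\end{lemma}

\begin{proof}
Let $b_K^0=b_K$, and let $b_K^1$ be \eqref{bK} without the sign $(-1)^{k_1}$.
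We claim that for $e\in\{0,1\}$ and $N\ge1$ the function
\begin{equation}\label{remainder}
\prod_{j=1}^r\sin\pi u_j\cdot
\Bigl(\zeta_r(\bs;x+e)-\sum_{K<N}b^e_K(\bs)x^{-u_1-K}\Bigr)
\end{equation}
is holomorphic on $\C^r\times\Omega$ and is $O(|x|^{-\Re u_1-N})$ as
$\Re x\to\infty$, uniformly for bounded $\bs$. For $r=1$ this is the
Euler--Maclaurin expansion of the Hurwitz zeta-function. For $r\ge2$, insert the
claim for $r-1$ into
\[
\zeta_r(\bs;x+e)=\sum_{n\ge e}(x+n)^{-s_1}\zeta_{r-1}(s_2,\ldots,s_r;x+n+1).
\]
The main terms give
$\sum_{K<N}b^1_K(s_2,\ldots,s_r)\zeta_1(u_1+1+K;x+e)$, to which we apply the case
$r=1$ with $N-K$ terms. After multiplication by the sines, the remainders form a
series with terms $O(|x+n|^{-\Re u_1-N-1})$. On any given ball in $\C^r$, for
large $N$, this series converges normally and satisfies the required bound. The
claim for smaller $N$ follows.

Now apply Cauchy's formula on $|t_1|=\cdots=|t_r|=1/4$. We have
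$x^{-u_1-K}=x^{-d_1-K}\exp(-t_1\log x)$, and the Laurent series of $b_K$ has
rational coefficients and exponents $\ge-1$. Hence the Laurent coefficients of
$\zeta_r(\bs;x)$ lie in $\cE$, and coefficientwise $\CT\zeta_r(\bs;x)=R_1$.
The right-hand side of \eqref{expansion} has the same constant term. By
\eqref{diffeq} and induction on $r$, the operator $\nabla$ sends both sides to
$x^{-s_1}\zeta_{r-1}(s_2,\ldots,s_r;x+1)$. Lemma \ref{LSum} shows that they are
equal.
\end{proof}

Call a word \emph{convergent} if all its non-empty suffixes have positive
excess. If $\bm\in\cD_r$, then $R_1=\cdots=R_r=0$. So the convergent values are
exactly the $g_w$ with $w$ convergent.

Let $W_r$ be the $\Q$-span of the $g_w$ with $|w|\le r$. Define $W_r^+$ in the
same way, using only letters $(m,l)$ with $m\ge1$. Since \eqref{expansion} is
triangular, $W_r$ is also spanned by $1$ and the Laurent coefficients of depth
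at most $r$. The same holds for $W_r^+$ and the coefficients at positive points.

The shuffle product is defined by $\emptyset\sh w=w\sh\emptyset=w$ and
$\alpha u\sh\beta v=\alpha(u\sh\beta v)+\beta(\alpha u\sh v)$. We extend
$w\mapsto g_w$ linearly.

\begin{lemma}\label{LProd}
If $|u|+|v|=r\ge1$, then $g_ug_v-g_{u\sh v}\in W_{r-1}$. If all letters of $u$
and $v$ have $m\ge1$, this difference lies in $W_{r-1}^+$.
\end{lemma}

\begin{proof}
From $\nabla(gh)=\nabla g\,\sigma h+\sigma g\,\nabla h+\nabla g\,\nabla h$ and
$f_\alpha f_\beta=f_{\alpha+\beta}$ we obtain
\[
g_{\alpha u}g_{\beta v}=I_\alpha(g_ug_{\beta v})+I_\beta(g_{\alpha u}g_v)
+I_{\alpha+\beta}(g_ug_v)+\CT(g_{\alpha u}g_{\beta v}).
\]
Both assertions follow by induction on $r$.
\end{proof}

We come to the closed formula. Suppose that $d_1>0$, and let
$j_1<\cdots<j_q=r+1$ be the indices $j$ with $d_j\le0$. For each such $j$ put
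\[
S_j=\sum(n_1+x)^{-s_1}\cdots(n_{j-1}+x)^{-s_{j-1}},
\]
where the sum is over all $n_1,\ldots,n_{j-1}\ge0$ such that, for $2\le i<j$,
\begin{equation}\label{pattern}
n_{i-1}<n_i\ \text{ if }d_i>0,\qquad n_{i-1}\ge n_i\ \text{ if }d_i\le0 .
\end{equation}
These are Schur multiple zeta-functions of ribbon shape \cite{NPY}, and reversing
an inequality is a standard operation on them. The point is that the shape is
chosen by the signs of the partial sums $d_i$, in the spirit of Spitzer's
combinatorial lemma \cite{Spi}.

\begin{lemma}\label{LRibbon}
Suppose that $d_1>0$. Each $S_j$ is a finite sum of functions $\zeta_k$, $k<j$,
whose arguments are sums of the $s_i$ and lie in $\cD_k$ when $\bs=\bm$.
Moreover
\begin{equation}\label{ribbon}
\zeta_r(\bs;x)=\sum_{\nu=1}^q(-1)^{\nu-1}S_{j_\nu}\,
\zeta_{r+1-j_\nu}(s_{j_\nu},\ldots,s_r;x).
\end{equation}
\end{lemma}

\begin{proof}
Assume at first that all $\Re s_i>1$. Split $S_j$ according to the relative
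order of $n_1,\ldots,n_{j-1}$, equalities included. Each piece is a $\zeta_k$
whose arguments are the sums of the $s_i$ over blocks of equal $n_i$. Its last
$b$ arguments together contain the $s_i$ with $i$ in a set of the form
$U=\{i<j\mid n_i\ge M\}$, and $b\le|U|$. So it is enough to show that
$\sum_{i\in U}(m_i-1)>0$.

Let $[a,a']$ be a maximal interval of integers in $U$. Either $a=1$ or
$n_{a-1}<n_a$, and in both cases $d_a>0$. Either $a'+1=j$ or
$n_{a'}>n_{a'+1}$, and in both cases $d_{a'+1}\le0$. Hence this interval
contributes $d_a-d_{a'+1}>0$. This proves the first assertion.

For $0\le\nu<q$ let $T_\nu$ be the $r$-fold sum in which $n_{i-1}\ge n_i$ for
$i\in\{j_1,\ldots,j_\nu\}$, and $n_{i-1}<n_i$ for the other $i$. Then
$T_0=\zeta_r(\bs;x)$ and $T_{q-1}=S_{r+1}$. For $1\le\nu<q$, the $\nu$-th product
in \eqref{ribbon} imposes no condition between $n_{j_\nu-1}$ and $n_{j_\nu}$, so
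it equals $T_{\nu-1}+T_\nu$. The alternating sum telescopes to $T_0$. The
identity extends by meromorphic continuation.
\end{proof}

Finally we list the facts on words that we use. Let $\langle\ ,\ \rangle$ be the
pairing for which the words are orthonormal. A \emph{Lie monomial} is an iterated
bracket of letters, where $[P,Q]=PQ-QP$ for the concatenation product. All its
words are rearrangements of one another, so it has a length and an excess. A
\emph{Lie polynomial} is a linear combination of Lie monomials. Over $\Q$ the
following hold.
\begin{itemize}
\item[(W1)] The shuffle algebra is the polynomial algebra on the Lyndon words
(Radford; \cite[Theorem 6.1]{Reu}).
\item[(W2)] The Lie polynomials have a basis of Lie monomials $P_\ell$, indexed
by the Lyndon words, such that $P_\ell-\ell$ is a combination of rearrangements
of $\ell$ greater than $\ell$ (\cite[Theorems 4.9 and 5.1]{Reu}).
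\item[(W3)] A combination of non-empty words is a Lie polynomial if and only if
it is orthogonal to $u\sh v$ for all non-empty $u,v$ (Ree;
\cite[Theorem 3.1]{Reu}).
\item[(W4)] A word which occurs in no Lie polynomial is a power of a letter or a
palindrome of even length (Duchamp and Thibon \cite{DT}).
\end{itemize}

\section{The expansion at positive integer points}\label{sec-pos}

At $\bm=(1,\ldots,1)$ we have $R_j=1/(t_j\cdots t_r)$. So \eqref{expansion}
shows that \eqref{MSC} holds for every $x$, with
\begin{equation}\label{MSCZ}
\sum_{\bn}\gamma_{\bn}\,\ep_1^{n_1}\cdots\ep_r^{n_r}
=\sum_{i=1}^rt_2\cdots t_i\,Z_i .
\end{equation}
In this section we identify $\bl=(l_1,\ldots,l_r)$ with the word
$(1,l_1)\cdots(1,l_r)$, and put $\bl^*=(l_1,\ldots,l_{r-1},l_r+r-1)$. Let $A_r$
be the $\Q$-algebra generated by $W_r^+$.

\begin{lemma}\label{LLyndon}
Fix $r\ge1$ and $n\ge0$. Let $T$ be the set of all $\bl\in\Z_{\ge0}^r$ with sum
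$n$, and $T'$ the set of Lyndon words in $T$. In the $\Q$-vector space
$\cE/A_{r-1}$, the families $(g_{\bl})_{\bl\in T'}$ and
$(\gamma_{\bl^*})_{\bl\in T'}$ are related by an invertible rational matrix.
Their span contains every $g_{\bl}$ with $\bl\in T$.
\end{lemma}

\begin{proof}
We compute modulo $A_{r-1}$. By Lemma \ref{LProd}, the element
$\sum_{\bl\in T}g_{\bl}\otimes\bl$ is orthogonal to all shuffles of two non-empty
words. By (W3) and (W2) there are $X_{\bl}\in\cE/A_{r-1}$ with
\begin{equation}\label{Lie}
\sum_{\bl\in T}g_{\bl}\otimes\bl=\sum_{\bl\in T'}X_{\bl}\otimes P_{\bl}.
\end{equation}
Thus every $g_{\bl}$ lies in the span of the $X$'s. Also $(g_{\bl})_{T'}$ is
obtained from $(X_{\bl})_{T'}$ by a unitriangular matrix.

Replace each word $\bl$ in \eqref{Lie} by $\prod_i\ep_i^{l_i}/l_i!$. The
left-hand side becomes the part of $Z_r$ of degree $n$. Each $P_{\bl}$ becomes a
polynomial $\tilde P_{\bl}$ whose lexicographically least exponent vector is
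$\bl$. By \eqref{MSCZ},
\[
\sum_{n_1+\cdots+n_r=n+r-1}\gamma_{\bn}\,\ep_1^{n_1}\cdots\ep_r^{n_r}
=\sum_{\bl\in T'}X_{\bl}\,t_2\cdots t_r\tilde P_{\bl}.
\]
The least exponent vector of $t_2\cdots t_r$ is $(0,\ldots,0,r-1)$, so that of
$t_2\cdots t_r\tilde P_{\bl}$ is $\bl^*$. Hence $(\gamma_{\bl^*})_{T'}$ too is
obtained from $(X_{\bl})_{T'}$ by a triangular matrix with non-zero diagonal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main1}]
We argue by induction on $r$, the case $r=0$ being trivial. Suppose that
$\delta(\bm)<r$. Then $d_1>0$ and \eqref{ribbon} applies. The Taylor coefficients
of the $S_j$ are rational combinations of positive convergent values of depth at
most $r$. The other factors are expanded at points $(1,\ldots,1)$ of depth at
most $\delta(\bm)$, where the induction hypothesis applies.

Suppose that $\bm=(1,\ldots,1)$. By Lemmas \ref{LExp} and \ref{LLyndon}, each
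Laurent coefficient is a rational combination of constants \eqref{gens1} with
$k=r$, plus an element of $A_{r-1}$. The algebra $A_{r-1}$ is generated by
Laurent coefficients at positive points of depth less than $r$, so the induction
hypothesis applies again.
\end{proof}

\begin{example}
At $(2,1,1)$, the point treated step by step in \cite[Section 3]{MOW}, we have
$(d_1,d_2,d_3)=(1,0,0)$. For $x=1$, formula \eqref{ribbon} reads
\[
\zeta_3(\bs)=\zeta(s_1)\zeta_2(s_2,s_3)
-\zeta(s_3)\sum_{n_1\ge n_2\ge1}\frac1{n_1^{s_1}n_2^{s_2}}
+\sum_{n_1\ge n_2\ge n_3\ge1}\frac1{n_1^{s_1}n_2^{s_2}n_3^{s_3}},
\]
and both series converge near $(2,1,1)$. For the factor $\zeta_2$, \eqref{MSCZ}
gives $\gamma_{(a,0)}=\gamma_a$. The identity
$\zeta(s)\zeta(s')=\zeta_2(s,s')+\zeta_2(s',s)+\zeta(s+s')$ then gives
\[
\gamma_{(a,b+1)}+\gamma_{(b,a+1)}=\gamma_a\gamma_b-\frac{\zeta^{(a+b)}(2)}{a!\,b!}.
\]
These relations eliminate all $\gamma_{(a,b)}$ with $b\le a+1$.
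\end{example}

\section{The expansion under a restriction on the variables}\label{sec-restr}

In \cite[Theorem 4.2]{MOW} the multiple Stieltjes constants of depth $\ge2$ are
removed, at a positive point, by setting equal all the $s_i$ with $m_i=1$. Only
the last $\delta(\bm)$ variables need to be restricted, and the point need not
be positive.

\begin{theorem}\label{Restr}
Suppose that the last $\delta(\bm)$ entries of $\bm\in\Z^r$ are equal, and set
the last $\delta(\bm)$ variables equal to $s$. Then the coefficients of the
expansion at $\bm$ in the remaining variables are polynomials over $\Q$ in
convergent values and Laurent coefficients of depth one. If $\bm$ is positive,
only positive convergent values and the $\gamma_n$ occur.
\end{theorem}

\begin{proof}
If $d_1>0$, apply \eqref{ribbon}. If $d_1\le0$, then $\delta(\bm)=r$. In both
cases it remains to expand $\zeta_k(s,\ldots,s;x)$ at $s=m_r$, for
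$k\le\delta(\bm)$. This is the $k$-th elementary symmetric function of the
numbers $(n+x)^{-s}$. By Newton's identities it is a polynomial over $\Q$ in
$\zeta_1(s;x),\ldots,\zeta_1(ks;x)$.
\end{proof}

For identities in $x$ the restriction is also necessary, already on lines. The
following converse is proved in Section \ref{sec-ind}.

\begin{theorem}\label{RestrConv}
Let $\bm\in\Z^r$ and $\boldsymbol\theta\in\Q^r$. Assume that
$\theta_j+\cdots+\theta_r\ne0$ for all $j$, and that $\theta_j\ne0$ whenever
$m_j\le0$. Suppose that all Laurent coefficients of
$\zeta_r(\bm+z\boldsymbol\theta;x)$ at $z=0$ lie in the $\cC$-algebra generated
by the Laurent coefficients of depth one. Then the last $\delta(\bm)$ of the
pairs $(m_j,\theta_j)$ are equal.
\end{theorem}

\section{The expansion at arbitrary integer points}\label{sec-other}

Let $V_r$ be the $\Q[x]$-span of $W_r$. By Lemma \ref{LProd} we have
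$V_iV_j\subset V_{i+j}$, so $\cV=\bigcup_rV_r$. A word over $\cB$ will be called
\emph{reduced}. We first remove the polynomial letters by partial summation.

\begin{lemma}\label{LPoly}
If exactly $k$ letters of $w$ belong to $\cB$, then $g_w\in V_k$. Consequently
$V_r$ is spanned over $\Q[x]$ by the $g_w$ with $w$ reduced and $|w|\le r$.
\end{lemma}

\begin{proof}
A polynomial multiple of $f_\alpha$ is a combination of functions $f_{\alpha'}$.
Hence $I_\alpha V_k\subset V_{k+1}$ for every $\alpha$. It suffices to show that
$I_\alpha V_k\subset V_k$ for $\alpha\notin\cB$, that is,
$\Sigma(h\,\sigma g_v)\in V_{|v|}$ for $h\in\Q[x]$. Choose $H\in\Q[x]$ with
$\nabla H=h$. The case $v=\emptyset$ is clear. If $v=\beta v'$, then
$\nabla(Hg_v)=h\,\sigma g_v+Hf_\beta\,\sigma g_{v'}$, and so
\[
\Sigma(h\,\sigma g_v)=Hg_v-\CT(Hg_v)-\Sigma(Hf_\beta\,\sigma g_{v'})\in V_{|v|}.
\]
The second assertion follows by induction on $r$.
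\end{proof}

Let $w=(m_1,l_1)\cdots(m_r,l_r)$ have positive excess. With the notation of
Lemma \ref{LRibbon}, define
\[
\rho_w=(-1)^{q-1}\,
\frac{\partial^{\,l_1+\cdots+l_r}S_{r+1}}
{\partial s_1^{l_1}\cdots\partial s_r^{l_r}}\Big|_{\bs=\bm}.
\]
This is an integral combination of convergent values of depth at most $r$.
Compare \eqref{expansion} with \eqref{ribbon}. All coefficients of the power
series $(-1)^{q-1}S_{r+1}-Z_r$ come from the terms with $i<r$ in the first
formula and with $\nu<q$ in the second. Therefore
\begin{equation}\label{rho}
\rho_w-g_w\in V_{r-1}+\sum_{0<i<r}V_iV_{r-i}.
\end{equation}
Put $G_\ell=\rho_\ell$ for $\ell\in\cL^+$ and $G_\ell=g_\ell$ for
$\ell\in\cL^-$.

\begin{proof}[Proof of Theorem \ref{Main2}]
(i) Let $w$ be a reduced word of length $r$. By (W1), Lemma \ref{LProd} and
\eqref{rho}, the function $g_w$ is a rational combination of the $G_\ell$ with
$|\ell|=r$, modulo the right-hand side of \eqref{rho}. Lemma \ref{LPoly} and
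induction give
\begin{equation}\label{generation}
V_r\subset\Q[x][G_\ell\mid|\ell|\le r].
\end{equation}
If $d_1\le0$, then $\delta(\bm)=r$ and (i) follows. If $d_1>0$, we use
\eqref{ribbon} and apply \eqref{generation} to the factors
$\zeta_{r+1-j_\nu}$, whose depths are at most $\delta(\bm)$.

(ii) Let $p_i$ be the number of positive entries among $m_i,\ldots,m_r$. We claim
that all monomials in the Laurent series of $R_i$ have total degree $\ge-p_i$.
Take a term of $R_i$ in \eqref{bK}, with indices $k_i,\ldots,k_r$. Put
$e_j=d_j+k_j+\cdots+k_r$, so that $e_i=e_{r+1}=0$. Up to a constant, the term is
\[
\prod_{j=i}^r\frac{\Gamma(t_j+e_j)}{\Gamma(t_j+e_{j+1}+m_j)}.
\]
Let $\chi(e)=1$ for $e\le0$ and $\chi(e)=0$ for $e>0$. The $j$-th factor has
order $\chi(e_{j+1}+m_j)-\chi(e_j)$ at $t_j=0$. This is at least
$\chi(e_{j+1})-\chi(e_j)$ if $m_j\le0$, and at least
$\chi(e_{j+1})-\chi(e_j)-1$ in any case. Summing over $j$ proves the claim.

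Suppose now that $g_w$, with $w=(m_1,l_1)\cdots(m_i,l_i)$, contributes to
$c_{\bn}(\bm)$ in \eqref{expansion}. By the claim,
$l_1+\cdots+l_i\le n_1+\cdots+n_r+p_{i+1}$. So the number of letters of $w$ in
$\cB$ is at most
\[
(p-p_{i+1})+l_1+\cdots+l_i\le N .
\]
This is impossible if $N<0$. Otherwise $g_w\in V_N$ by Lemma \ref{LPoly}.
\end{proof}

\begin{example}
At $(-1,5,0)$ we have $(d_1,d_2,d_3)=(1,3,-1)$ and $\delta=1$. Here
\[
\zeta_3(\bs)=\zeta_2(s_1,s_2)\zeta(s_3)
-\sum_{0<n_1<n_2\ge n_3>0}n_1^{-s_1}n_2^{-s_2}n_3^{-s_3},
\]
and everything except $\zeta(s_3)$ converges absolutely near the point. So the
convergent values and the $\zeta^{(n)}(0)$ give all the Laurent coefficients.
\end{example}

\section{Independence of the generators}\label{sec-ind}

The automorphism $\sigma$ extends to the field $\C(L)((x^{-1}))$. Let $F$ be the
subfield generated over $\C(x)$ by the elements $L_j=L+\log(1+j/x)$, $j\in\Z$.
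Then $\sigma L_j=L_{j+1}$. The $L_j$ are algebraically independent over $\C(x)$.
Indeed, a relation would give one between the functions $\log(x+j)$. Analytic
continuation around the points $-j$ changes these functions by arbitrary
independent multiples of $2\pi i$, so the relation is trivial.

\begin{lemma}\label{LLetters}
Suppose that $\phi\in F$ and $\nabla\phi=\sum_{\alpha\in\cB}a_\alpha\hat f_\alpha$,
a finite sum with $a_\alpha\in\C$. Then all $a_\alpha$ vanish and $\phi\in\C$.
\end{lemma}

\begin{proof}
Suppose that $\phi$ depends on some $L_j$, and let $i\le j$ be the least and the
greatest such index. Then $\nabla\phi$ depends on both $L_i$ and $L_{j+1}$,
whereas the right-hand side involves only $L_0$. Hence $\phi\in\C(x)$, and
$\nabla\phi=\sum_{m\ge1}a_{(m,0)}x^{-m}$, all other $a_\alpha$ being zero.

If $\phi$ has poles at integers, let $i\le j$ be the least and the greatest.
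Then $\nabla\phi$ has poles at both $i-1$ and $j$, which is again impossible. So
$\nabla\phi$ is regular at $0$, and it vanishes. A periodic rational function is
constant.
\end{proof}

The next proof adapts the usual argument with a minimal relation and a
difference equation; compare \cite{Bou,AS}.

\begin{lemma}\label{LLin}
The series $\hat g_w$, with $w$ reduced, are linearly independent over $F$.
\end{lemma}

\begin{proof}
Among the non-trivial relations $\sum_wa_w\hat g_w=0$, choose one in which the
greatest length $r$ is minimal, and then the number of words of length $r$ is
minimal. Clearly $r\ge1$. Normalize so that $a_{\beta v}=1$ for some word
$\beta v$ of length $r$. Substitute
$\hat g_{\alpha w}=\sigma\hat g_{\alpha w}+\hat f_\alpha\,\sigma\hat g_w$, and
subtract the image of the relation under $\sigma$. This gives
\[
\sum_w\Bigl(\nabla a_w+\sum_{\alpha\in\cB}a_{\alpha w}\hat f_\alpha\Bigr)
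\sigma\hat g_w=0 .
\]
After applying $\sigma^{-1}$ we have a relation with fewer words of length $r$.
So all the brackets vanish. For $|w|=r$ this says $\nabla a_w=0$, whence
$a_w\in\C$. For $w=v$ it says $-\nabla a_v=\sum_\alpha a_{\alpha v}\hat f_\alpha$.
Since $a_{\beta v}=1$, this contradicts Lemma \ref{LLetters}.
\end{proof}

\begin{lemma}\label{LConv}
The algebra $\cC$ is spanned over $\Q[x]$ by the $g_w$ with $w$ reduced and
convergent.
\end{lemma}

\begin{proof}
Split the product of two convergent series according to the relative order of
the summation variables. Each suffix of a resulting word is obtained by merging
suffixes of the two given words, and its excess is at least the sum of their
excesses. So the $g_w$ with $w$ convergent span $\cC$.

Suppose that the $i$-th letter of a convergent word of length $r$ is $(-k,0)$,
with $k\ge0$. Then $i<r$. Put $x_j=x+n_j$ and $x_0=x-1$, and sum over $x_i$ by
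means of the Bernoulli polynomials:
\[
\sum_{n_{i-1}<n_i<n_{i+1}}x_i^k
=\frac{B_{k+1}(x_{i+1})-B_{k+1}(x_{i-1}+1)}{k+1}\qquad(n_0=-1).
\]
In each resulting term the $i$-th letter is deleted. Moreover one of
$m_{i\pm1}$ is lowered by at most $k+1$, or, if $i=1$, a factor from $\Q[x]$
appears. Since $d_{i+1}-(k+1)=d_i>0$, the new words are convergent. Induction on
the length completes the proof.
\end{proof}

By Lemmas \ref{LPoly} and \ref{LLin}, the $g_w$ with $w$ reduced and $|w|\le r$
form a $\Q[x]$-basis of $V_r$. By Lemma \ref{LProd} we may therefore identify
$\bigoplus_rV_r/V_{r-1}$, where $V_{-1}=0$, with the shuffle algebra on $\cB$
over $\Q[x]$. For $g\in V_r$ let $\bar g$ be its class in $V_r/V_{r-1}$.

For a combination $P$ of words put
\[
\partial_Pw=\sum_{w=uv}\langle P,v\rangle\,u .
\]
If $P$ is a letter, $\partial_P$ is a derivation of the shuffle product. Since
$\partial_{PQ}=\partial_P\partial_Q$, the same holds for every Lie polynomial.
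A convergent word has no non-empty suffix of excess $\le0$. So Lemma \ref{LConv}
gives
\begin{equation}\label{kill}
\partial_P\bar g=0\quad\text{if $g\in\cC\cap V_r$ and $P$ is a Lie monomial of
excess}\le0 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{Main3}]
By \eqref{rho}, the class $\bar G_\ell$ in degree $|\ell|$ is $\ell$ plus a
combination of shuffle products of shorter words. By (W1), the $\bar G_\ell$ are
free generators of the shuffle algebra. Hence the monomials in the $G_\ell$ of
total length at most $r$ form a $\Q[x]$-basis of $V_r$. By Lemma \ref{LLin}, the
map $F\otimes_{\Q[x]}V_r\to\C(L)((x^{-1}))$ is injective. Therefore
\begin{equation}\label{indep}
\text{the series $\hat G_\ell$ are algebraically independent over }F.
\end{equation}
This proves the first assertion, and \eqref{generation} gives the formula for
$\cV$.

Let $g\in\cC\cap V_r$, and write $\bar g$ as a polynomial in the $\bar G_\ell$.
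Suppose that some $\ell\in\cL^-$ occurs. Take the greatest one, comparing first
by length and then lexicographically. By (W2), the derivation
$\partial_{P_\ell}$ sends $\ell$ to $1$ and kills all smaller words of $\cL^-$.
By \eqref{kill}, it kills $\bar g$ and every $\bar\rho_{\ell'}$. So the partial
derivative of our polynomial with respect to $\bar G_\ell$ is zero, which is a
contradiction. Thus $g$ is congruent modulo $\cC\cap V_{r-1}$ to a polynomial in
the $\rho_\ell$. Induction on $r$ gives the formula for $\cC$.

Finally, Theorem \ref{Main1} and Lemma \ref{LLyndon} show by induction that
$\cC[A_{r-1}]$ is generated over $\cC$ by the $g_{\bl}$, where $\bl$ runs over
the Lyndon words of length less than $r$ in the letters $(1,l)$. All Lyndon
words in these letters belong to $\cL^-$. So the $g_{\bl}$ with $\bl$ Lyndon of
length $r$ are algebraically independent over $\cC[A_{r-1}]$. By Lemma
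\ref{LLyndon}, so are the corresponding $\gamma_{\bl^*}$. The constants
\eqref{gens1} of smaller depth lie in $A_{r-1}$, and the last assertion follows.
\end{proof}

For $\cS\subset\cL^-$ put $\cC_{\cS}=\cC[g_\ell\mid\ell\in\cS]$. By the above
proof, the class of any $g\in\cC_{\cS}\cap V_r$ is a polynomial in the
$\bar\rho_\ell$ and the words of $\cS$. Together with \eqref{kill}, this gives
the following test.

\begin{lemma}\label{LTest}
Let $P$ be a Lie monomial of excess $\le0$ such that no word of $\cS$ ends in a
rearrangement of the letters of $P$. Then $\partial_P\bar g=0$ for all
$g\in\cC_{\cS}\cap V_r$.\qed
\end{lemma}

We can now decide, for identities in $x$, where the integrals in
\cite[Theorem 1.4]{MOW} can be replaced by convergent values.

\begin{corollary}\label{CInt}
Let $\bm\in\Z^r$.

{\rm(i)} The Laurent coefficients at $\bm$ all lie in the $\cC$-algebra generated
by the multiple Stieltjes constants and the Laurent coefficients of depth one if
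and only if $\delta(\bm)\le1$ or the last $\delta(\bm)$ entries of $\bm$ are all
equal to $1$.

{\rm(ii)} If $\delta(\bm)\ge1$, some Laurent coefficient at $\bm$ does not lie in
$\cC[V_{\delta(\bm)-1}]$.
\end{corollary}

\begin{proof}
The condition in (i) is sufficient: this follows from \eqref{ribbon} if $d_1>0$,
and is trivial if $d_1\le0$. Both algebras in the statement have the form
$\cC_{\cS}$. In (i), by Section \ref{sec-pos}, $\cS$ consists of the words of
$\cL^-$ which have length one or contain only letters $(1,l)$. In (ii) it
consists of those of length less than $\delta(\bm)$.

Suppose that all Laurent coefficients at $\bm$ lie in $\cC_{\cS}$. By
\eqref{expansion}, some rational combination of them has the class
$w=(m_1,1)(m_2,2)\cdots(m_r,r)$. Put $j=r+1-\delta(\bm)$ and
\[
P=[\cdots[(m_j,j),(m_{j+1},j+1)],\ldots,(m_r,r)].
\]
This Lie monomial has excess $d_j\le0$. Its letters are distinct, so
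$\partial_Pw$ is the prefix of $w$ of length $j-1$, and is non-zero. This
contradicts Lemma \ref{LTest} in case (ii), and also in case (i) if the stated
condition fails.
\end{proof}

\begin{proof}[Proof of Theorem \ref{RestrConv}]
The algebra in question is $\cC_{\cS}$, where $\cS$ consists of the words of
length one in $\cL^-$. Put
\[
Y_i=\sum_{l:\ (m_i,l)\in\cB}\frac{(\theta_iz)^l}{l!}\,(m_i,l),
\]
which is non-zero by assumption. By \eqref{expansion} and Lemma \ref{LPoly}, the
classes in $V_r/V_{r-1}$ of the coefficients of
$\zeta_r(\bm+z\boldsymbol\theta;x)$ are the coefficients of the concatenation
$Y_1\cdots Y_r$.

Let $j<r$ satisfy $d_j\le0$, and let $P$ be a Lie monomial of length $r-j+1$. If
$P$ has excess $d_j$, Lemma \ref{LTest} gives
\[
0=\partial_P(Y_1\cdots Y_r)=\langle P,Y_j\cdots Y_r\rangle\,Y_1\cdots Y_{j-1}.
\]
Hence $\langle P,Y_j\cdots Y_r\rangle=0$. For $P$ of any other excess this is
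trivially true.

Put $z=1$, and regard the $Y_i$ as linear forms on the span of $\cB$. By the
Vandermonde determinant, those belonging to distinct pairs $(m_i,\theta_i)$ are
linearly independent. Choose dual vectors, and substitute them for the letters of
an arbitrary Lie polynomial in the symbols $(m_i,\theta_i)$. We find that the
word $v_j=(m_j,\theta_j)\cdots(m_r,\theta_r)$ occurs in no Lie polynomial. By
(W4) it is a power of a letter or a palindrome of even length. In the second
case its right half is a word $v_{j'}$ with $d_{j'}=d_j/2\le0$. By downward
induction, starting from the single letter $v_r$, the word $v_{j'}$ is a power of
a letter. Then so is $v_j$. Taking the least $j$ proves the theorem.
\end{proof}

We finish with the consequences for individual values of $x$. For the last one
we use the following special case of the Pila--Wilkie theorem, in the form due
to Habegger and Pila \cite[Corollary 7.2]{HP}. Let $X\subset\R^n$ be definable in
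an o-minimal expansion of the real field, and let $\eta>0$. There is a constant
$C$ with this property: if, for some $H\ge1$, the rational points of $X$ of
height at most $H$ have more than $CH^\eta$ distinct first coordinates, then $X$
contains a continuous semialgebraic path on which the first coordinate is not
constant.

\begin{corollary}\label{CSpec}
{\rm(i)} A non-zero polynomial over $\C$ in $x$, $\log x$ and the $G_\ell(x)$ has
no zeros for large real $x$.

{\rm(ii)} For all but countably many $a>0$, the numbers $a$, $\log a$ and
$G_\ell(a)$ are algebraically independent over $\Q$.

{\rm(iii)} Fix distinct monomials $M_1,\ldots,M_k$ in the $G_\ell$, a compact
interval $J\subset(0,\infty)$ and $\eta>0$. Only $O(H^\eta)$ rationals $a\in J$
of height at most $H$ satisfy a non-trivial relation $\sum_i\lambda_iM_i(a)=0$
with integers $|\lambda_i|\le H$.
\end{corollary}

\begin{proof}
By \eqref{indep}, the function in (i) has a non-zero asymptotic expansion. Its
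leading term $p(\log x)x^{-k}$ dominates for large $x$, which proves (i). Being
analytic and non-zero, the function has only countably many zeros. There are
countably many polynomials over $\Q$, and (ii) follows.

For (iii), let $X$ be the set of $(a,\lambda)\in J\times(\R^k\setminus\{0\})$
with $\sum_i\lambda_iM_i(a)=0$. It is definable in the o-minimal structure
$\R_{\rm an}$. If the bound failed, $X$ would contain a path as above. On some
interval we would then have analytic algebraic functions $\lambda_i(x)$, not all
zero, with $\sum_i\lambda_i(x)M_i(x)=0$. The $G_\ell$ would be algebraically
dependent over an algebraic extension of $\R(x)$, and hence over $\R(x)$. This
contradicts Theorem \ref{Main3}.
\end{proof}

\end{document}
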